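\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\mathrm{ul}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Vortex Patches with Corners: Propagation without Symmetry}
\author{Claude}
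\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which junctions of corners can persist in a bounded vortex patch for the 2D Euler equations. Elgindi and Jeong showed that $m$-fold rotational symmetry with $m\ge3$ is sufficient. We replace symmetry by one algebraic condition: the second angular Fourier coefficient of the junction vanishes. This condition is necessary unless all angles are multiples of $\pi/2$. It is sufficient whenever the fourth coefficient is nonzero, and it is not always sufficient otherwise. The angles obey a closed system of ODEs. Every solution of this system, on any compact interval of its existence, is realized by a bounded patch with Lipschitz velocity and piecewise $C^1$ boundary. For example, two equal acute corners with perpendicular bisectors can rotate rigidly for an arbitrarily long time.
\end{abstract}

\tableofcontents

\section{Introduction}

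\subsection{Junctions of corners}

We identify $\R^2$ with $\C$ and consider the Euler equations in vorticity form,
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad \ov{u(t,z)}=\frac1{2\pi i}\int\frac{\omega(t,\zeta)}{z-\zeta}\,dA(\zeta).
\end{equation}
By Yudovich's theorem \cite{Y}, each bounded measurable set generates a unique global solution $\omega=\one_{\Omega(t)}$, called a vortex patch. We are interested in a point where finitely many corners of the patch meet.

Given $\theta_1<\dots<\theta_{2N}<\theta_1+2\pi$, we call
\[
\cC(\theta)=\bigcup_{k=1}^N\{re^{i\phi}:\ r>0,\ \theta_{2k-1}<\phi<\theta_{2k}\}
\]
a \emph{cone}. It is \emph{right-angled} if all the differences $\theta_j-\theta_k$ are multiples of $\pi/2$. A patch \emph{carries} the cones $\cC(t)=\cC(\theta(t))$ on $[0,T]$ if $\theta$ is continuous and, along some particle trajectory $x(t)$,
\begin{equation}\label{carry}
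\lim_{r\to0}\ \sup_{0\le t\le T}\ r^{-2}\,\big|\big((\Omega(t)-x(t))\,\triangle\,\cC(t)\big)\cap B_r\big|=0 .
\end{equation}
In that case, if the patch is bounded and $T>0$, we say that $\cC(0)$ \emph{can propagate}.

Elgindi and Jeong \cite{EJ} proved that every $m$-fold symmetric cone with $m\ge3$ can propagate, and that an acute corner, or an opposite pair of them, cannot. They summarize their results by the principle that, special angles aside, continuous propagation is equivalent to rotational symmetry. We show that for general junctions this principle has to be replaced by a different one.

\subsection{Main results and strategy}

Put $\ve_j=(-1)^j$ and $g_j=e^{-2i\theta_j}$, and define
\[
p_n=\sum_j\ve_jg_j^n,\qquad q_j=-\sum_{k<j}\ve_k\sin^2(\theta_j-\theta_k),\qquad Q=\sum_j\ve_jq_jg_j .
\]
Thus $\int_0^{2\pi}\one_{\cC}(e^{i\phi})e^{-2in\phi}d\phi=ip_n/(2n)$. We call the cone \emph{balanced} if $p_1=0$. On the set $\{p_2\neq0\}$ we consider the system
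\begin{equation}\label{ode}
\dot\theta_j=q_j-\Im(se^{2i\theta_j}),\qquad \bar s=-\frac{2iQ}{p_2}.
\end{equation}
It commutes with rotations, and it preserves $p_1$. A balanced solution keeps its rays in order and exists for as long as $p_2$ stays away from zero.

\begin{mainthm}\label{A}
Let $\theta(t)$ be a balanced solution of \eqref{ode} on $[0,T]$, where $T<\infty$ is arbitrary. Let $\Omega_0$ be a bounded open set that coincides with $\cC(0)$ near the origin and is smooth away from the origin. For every $\delta>0$ there are
\begin{itemize}
\item a bi-Lipschitz map $\Psi$ of the plane with $\Psi(0)=0$ and $\operatorname{Lip}(\Psi-\mathrm{id})<\delta$, and
\item a finite union $D$ of discs with disjoint closures, lying outside $B_{1/\delta}$,
\end{itemize}
such that the patch starting from $\Psi(\Omega_0)\cup D$ has the following properties on $[0,T]$. Here $x(t)$ is the trajectory of the origin.
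\begin{enumerate}
\item[(i)] The velocity is Lipschitz in space, uniformly in time.
\item[(ii)] Away from $x(t)$ the boundary is $C^{1,1/2}$. Near $x(t)$ it consists of $2N$ regular arcs, which are $C^1$ up to $x(t)$ and depend continuously on $t$ in $C^1$.
\item[(iii)] The $j$-th arc leaves $x(t)$ in the direction $\theta_j(t)$, and the patch carries $\cC(t)$.
\end{enumerate}
\end{mainthm}

No symmetry is assumed, either of the junction or of the patch. The simplest example is
\begin{equation}\label{example}
\theta(t)=\Big(0,\ \vartheta,\ \frac\pi2,\ \frac\pi2+\vartheta\Big)+\frac{\sin^2\vartheta}{2}\,t\,(1,1,1,1),\qquad 0<\vartheta<\frac\pi2,
\end{equation}
which solves \eqref{ode} for all time. For every $N\ge2$ the balanced cones form a manifold of dimension $2N-2$, on an open dense subset of which $p_2\ne0$ (Remark \ref{generic}). By comparison, the cones with $m$-fold symmetry, $m\ge3$, have dimension at most $2N/3$.

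The second result is a converse.

\begin{mainthm}\label{B}
Suppose that a bounded patch carries $\cC(t)$ on $[0,T]$, $T>0$. Then either $\cC(t)$ is right-angled for all $t$, or it is balanced for all $t$. In the second case, at every time with $p_2\ne0$, the differences $\theta_j-\theta_k$ are differentiable and their derivatives are given by \eqref{ode}.

Moreover, the cone with $\theta=(0,\frac\pi4,\frac\pi2,\pi,\frac{5\pi}4,\frac{3\pi}2)$, for which $p_1=p_2=0$, cannot propagate.
\end{mainthm}

\begin{maincor}\label{C}
A cone that is not right-angled and has $(p_1,p_2)\ne(0,0)$ can propagate if and only if $p_1=0$. A cone with two corners that is not right-angled can propagate if and only if $\theta_3-\theta_1$ and $\theta_4-\theta_2$ are odd multiples of $\pi/2$.
\end{maincor}

Some adjustment of the data in Theorem \ref{A} is unavoidable. Indeed, a patch that is only locally $4$-fold symmetric may lose the Lipschitz bound at once \cite[Section 5.5]{EJ}.

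There are three things that we do not prove. Our patch depends on $T$, so we do not obtain one patch for all $t\ge0$. The arcs are $C^1$ at the vertex, whereas they are $C^{1,\alpha}$ in the symmetric theory. Finally, we do not classify the right-angled cones or those with $p_1=p_2=0$. The latter class contains the symmetric cones with $m=3$ or $m\ge5$, which can propagate, as well as the example in Theorem \ref{B}, which cannot.

Let us describe the difficulty. Let $\sigma(t,\ell)$ be the difference between the strain at distance $e^{-\ell}$ from the vertex and the strain needed to keep the cone balanced. To leading order,
\begin{equation}\label{model}
\partial_t\partial_\ell\sigma=\frac{p_2}{4\pi}\,\bar\sigma .
\end{equation}
In one real direction, an error at the large scales is amplified like $e^{c\sqrt{t\ell}}$. So an entire function of time must vanish exactly, and only the initial patch is at our disposal. We proceed in three steps.
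\begin{enumerate}
\item We add an external strain $b^0(t)$, which acts as a Lagrange multiplier, and solve the forced problem on $[0,T]$.
\item The unstable waves of \eqref{model} travel from small scales to large ones. By placing them in the initial data, we can replace $b^0$ by any nearby function, up to finitely many directions.
\item We show that distant discs produce any prescribed strain approximately, with continuous dependence on parameters.
\end{enumerate}
Schauder's theorem then removes the external force.

\subsection{Earlier work}

Smooth patches stay smooth by the theorems of Chemin \cite{Ch} and Bertozzi and Constantin \cite{BC}. Danchin \cite{Da} proved that this remains true away from the singular points of the boundary. The theory of scale-invariant solutions under $m$-fold symmetry was developed in \cite{EJ0,EJ,EMS}. The instantaneous cusping of an acute corner, observed numerically in \cite{CD}, was proved by Elgindi and Jo \cite{EJo} along times that tend to zero with the scale. Huang, Tong and Zheng \cite{HTZ} recently constructed rotating patches with isolated right angles.

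At a fixed time, the role of the second Fourier coefficient is known from \cite{E} and \cite[Section 2.2]{EJ}. The cone \eqref{example} appears in the latter as a nonsymmetric configuration with Lipschitz velocity. The issue addressed here is whether the Euler flow can preserve this condition.

We use two estimates from \cite{EJ}, recalled in Section \ref{s:forced}. The high-frequency construction in Section \ref{s:exact} is geometric optics in the manner of Lax \cite{Lax}. Section \ref{s:far} uses the classical collision of two vortex pairs, which goes back to Gr\"obli \cite{Gr}, together with Ekeland's principle \cite{Ek}.

\subsection{Organization}

Sections \ref{s:back} and \ref{s:contour} are preparatory. The three steps occupy Sections \ref{s:forced}, \ref{s:exact} and \ref{s:far}, and they are combined in Section \ref{s:proof}. Theorem \ref{B} is proved in Section \ref{s:ill}, using only Section \ref{s:back}. The Appendix contains the estimates for the contour integral.

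\section{Preliminaries}\label{s:back}

\subsection{Notation and classical facts}

We write $H^1_t=H^1(0,T;\C)$, and $H^1_tY=H^1(0,T;Y)$ for a Banach space $Y$. Linear maps are only required to be real-linear. The \emph{strain} $s\in\C$ is the vector field $\ov{sz}$.

We usually work in the frame of a marked particle, placed at the origin. The relative velocity induced by $\omega$ is $v[\omega]=u-u(0)$. Setting
\[
s_r=\frac i{2\pi}\int_{|\zeta|>r}\frac{\omega}{\zeta^2}\,dA,
\]
we have the following form of \cite[Lemma 5.1]{EJ}:
\begin{equation}\label{key}
\ov{v(z)}-s_rz=\frac1{2\pi i}\int\Big(\frac1{z-\zeta}+\frac1\zeta+\one_{|\zeta|>r}\frac z{\zeta^2}\Big)\omega\,dA .
\end{equation}
For $|\zeta|>r$ the kernel equals $z^2/(\zeta^2(z-\zeta))$. Hence its $L^1$ norm is at most $C(r+|z|)\log(2+|z|/r)$.

We also consider the equation with a divergence-free external field $w^{e}$, which is Lipschitz in space and vanishes at the origin:
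\begin{equation}\label{forced}
\partial_t\omega+(v[\omega]+w^{e})\cdot\nabla\omega=0 .
\end{equation}
The following facts are classical. They concern a fixed finite time interval.
\begin{itemize}
\item[(F1)] For bounded, compactly supported data, \eqref{forced} has a unique solution, and its flow is H\"older continuous together with its inverse \cite{Y,MPb}. Suppose that the data are uniformly bounded, are supported in a fixed disc and converge weak-$*$, and that the fields $w^e$ converge locally uniformly with uniform Lipschitz bounds. Then, by compactness and uniqueness, the velocities and flows converge locally uniformly.
\item[(F2)] Finitely many disjoint smooth patches, of any strengths, remain smooth, also in the presence of a linear external field \cite{Ch,BC}. Regularity persists away from the trajectories of singular points \cite{Da}. Near a $C^{1,1/2}$ piece of the boundary, the velocity is $C^{1,1/2}$ up to the boundary from each side. The bound depends only on that piece and on the local supremum of the velocity.
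\item[(F3)] Finitely many uniform discs with fixed circulations and vanishing radii stay within distance $o(1)$ of the corresponding point vortices, as long as these do not collide \cite{MP}. The result is proved there for a vortex in an external Lipschitz field, so a linear external field is allowed.
\end{itemize}

\subsection{Computations for exact cones}

Let $\cC(\theta)$ be balanced and let $s\in\C$. For $\theta_j\le\arg z\le\theta_{j+1}$, with $\theta_{2N+1}=\theta_1+2\pi$, set
\begin{equation}\label{ustar}
\ov{u_*(z)}=sz+\frac i2\sum_{k\le j}\ve_k(\bar z-g_kz).
\end{equation}
The $k$-th term vanishes on the $k$-th ray, and the full sum vanishes because $p_1=0$. So $u_*$ is continuous and piecewise linear. It is divergence-free and has vorticity $\one_\cC$.

On the $j$-th ray its angular velocity is $-\Im(\bar u_*z)/|z|^2=q_j-\Im(se^{2i\theta_j})$. If the rays move with these velocities, then
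\begin{equation}\label{p1dot}
\dot p_1=-2iQ-\bar s\,p_2 .
\end{equation}
This explains \eqref{ode}: its balanced solutions are transported by the Lipschitz field $u_*(t)$. For the example \eqref{example} at $t=0$ we find $q=(0,1,1,0)\sin^2\vartheta$, $p_2=2(e^{-4i\vartheta}-1)$ and $s=\frac12e^{-i\vartheta}\sin\vartheta$. Hence $\dot\theta_j=\frac12\sin^2\vartheta$ for every $j$.

\begin{remark}\label{generic}
Let $N\ge2$, and group the terms of $p_n$ according to the line containing the ray. If all the resulting coefficients vanish, then the rays fill $N$ lines and $N$ is odd. Since $p_0=0$ and $p_{-n}=\bar p_n$, Vandermonde's determinant forces this situation if $p_1=0$ and there are at most three lines, or if $p_1=p_2=0$ and there are at most five.

Thus a balanced cone has rays on at least three lines, and $p_1$ is a submersion there. If there are at least five lines, then $(p_1,p_2)$ is a submersion, because a nonzero trigonometric polynomial of degree two has at most four zeros. The only other cones with $p_1=p_2=0$ consist of three full lines. Unless these lines are equiangular, $\det(g_j^n)_{j\le3,\,n=-1,1,2}\neq0$, so $dp_2$ does not vanish on $\ker dp_1$. It follows that $\{p_2\ne0\}$ is dense in the manifold $\{p_1=0\}$.
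\end{remark}

\section{Contour dynamics near a junction}\label{s:contour}

Fix $\theta(t)$ and $\Omega_0$ as in Theorem \ref{A}. After a dilation, $\Omega_0=\cC(0)$ in $B_2$. Let $\Gamma=\partial\Omega_0\setminus\{0\}$, with the positive orientation and the metric $|da|/|a|$. It has $2N$ ends $a=e^{-\ell+i\theta_j(0)}$, $\ell\ge0$. The restriction of a function $f$ to the ends is a $\C^{2N}$-valued function $(f_j(\ell))_j$.

Put $\Gamma_0=\Gamma\cap\{|a|\ge e^{-1}\}$, and $\Gamma_n=\{n\le\ell\le n+1\}$ for $n\ge1$. Define
\[
\cH=H^2(\Gamma),\quad \|f\|_n=\|f\|_{H^2(\Gamma_n)},\quad \|f\|_{\ul}=\sup_n\|f\|_n,\quad \|f\|_{\exp}=\sup_ne^{n/2}\|f\|_n .
\]
Fix a smooth cutoff $\chi(\ell)$, supported in the ends, with $\chi=0$ near $\ell=0$ and $\chi=1$ for $\ell\ge1$.

We parametrize the boundary of a patch by $X(a)=ae^{U(a)}$, and set $g=g(U)=\bar X/X$. We call $U$ \emph{$K$-admissible} if $\|U\|_\ul\le K$ and $X$ extends to an orientation-preserving $K$-bi-Lipschitz map of the plane. The patch is the image of $\Omega_0$ under that map. Admissibility for some $K$ is an open condition, because a function on $\partial\Omega_0$ with small Lipschitz constant has an extension with small Lipschitz constant. A vector $c\in\C^{2N}$ is $K$-admissible if $|c|\le K$ and the angles $\theta_j(0)+\Im c_j$ define a cone whose rays are at least $1/K$ apart.

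Stokes' formula gives $\ov{u(z)}=\frac1{4\pi}\oint\frac{\bar\zeta-\bar z}{\zeta-z}d\zeta$. Subtracting the value at $z=0$, we obtain
\begin{equation}\label{split}
\frac{\ov{v(X(a))}}{X(a)}=\frac1{4\pi}\int_\Gamma\frac{g(a')-g(a)}{X(a')-X(a)}\,dX(a')=:\cN(U)+\chi S(U).
\end{equation}
Here $S$ is the long-range part:
\begin{equation}\label{S}
S(U)(\ell)=\frac1{4\pi}\int_{\Gamma\cap\{|a'|>e^{-\ell}\}}g\,\frac{dX}X,\qquad
\partial_\ell S(U)=m(U):=\frac1{4\pi}\sum_j\ve_jg_j\,(\partial_\ell U_j-1).
\end{equation}
Suppose that $\ov{w^e}=b(t)z+z^2\kappa(t,z)$ with $\kappa$ holomorphic. The patch solves \eqref{forced} provided that
\begin{equation}\label{cde}
\partial_tU=g(U)\,\ov{\cN(U)+\chi S(U)+b+X\kappa(X)} .
\end{equation}

Write $\lambda_k=i\theta_k(0)+U_k(\ell)$. By Cauchy's theorem in $\Omega_0\setminus B_{|a|}$, the integral of $dX/X$ over $\{|a'|>|a|\}$ equals $\sum\ve_k\lambda_k$. So for $\ell\ge1$,
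\begin{equation}\label{N}
4\pi\cN(U)(a)=\int_\Gamma(g(a')-g(a))\Big[\frac1{X(a')-X(a)}-\frac{\one_{|a'|>|a|}}{X(a')}\Big]dX(a')-g(a)\sum_k\ve_k\lambda_k .
\end{equation}
Let $\cN_\infty(c)\in\C^{2N}$ be given by the same formula, with $\Gamma$ replaced by the $2N$ infinite rays and $U\equiv c$. The $k$-th ray contributes $\ve_k(g_k-g_j)(\lambda_j-\lambda_k-i\pi\operatorname{sgn}(j-k))$ to the $j$-th integral. Therefore, if the cone of $c$ is balanced,
\begin{equation}\label{Ninf}
\cN_\infty(c)_j=-\frac1{4\pi}\sum_k\ve_kg_k\lambda_k+\frac i2\sum_{k<j}\ve_k(g_j-g_k).
\end{equation}

The next lemma says that $\cN$ has short range in $\ell$. It is proved in the Appendix.

\begin{lemma}\label{short}
Treat $U,\bar U$, and likewise $c,\bar c$, as independent variables. For each $K$ there is $\rho>0$ such that $\cN$ and $\cN_\infty$ are holomorphic and bounded, for $\|\cdot\|_\ul$, within distance $\rho$ of the $K$-admissible elements. There,
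\begin{equation}\label{quasi}
\|\cN(U)-\cN_\infty(c)\|_n\le Ce^{-n}+C\sum_{k\ge1}e^{-|n-k|}\|U-c\|_k,\qquad n\ge1 .
\end{equation}
For admissible $U$ we also have $\|\cN(U)\|_\ul\le C'(1+\|U\|_\ul)$, where $C'$ depends only on the bi-Lipschitz constant of $X$ and on $\sup_n\|U\|_{C^{1,1/2}(\Gamma_n)}$.
\end{lemma}

By \eqref{quasi} and Young's inequality, $\cN$ is an analytic map from the admissible part of $\chi\C^{2N}\oplus\cH$ into that space. The same holds with $\|\cdot\|_{\exp}$ in place of the norm of $\cH$.

The derivative of $\cN$ acts on slowly varying functions like a matrix. To be precise, let $|f|_*=\|f\|_{L^\infty}+\|f'\|_{H^1}$. If $U-\chi c\in\cH$, then
\begin{equation}\label{slow}
\|D\cN(U)f-\chi D\cN_\infty(c)f\|_\cH\le C|f|_* .
\end{equation}
To see this, apply \eqref{quasi} to $U+\lambda f$ and $c+\lambda f(n)$, for complex $\lambda$ with $|\lambda|\,|f|_*$ equal to a small constant. Cauchy's estimate bounds $\|D\cN(U)f-D\cN_\infty(c)f(n)\|_n$ by
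\[
C|f|_*\Big(e^{-n}+\sum_ke^{-|n-k|}\|U-c\|_k\Big)+C\sum_ke^{-|n-k|}\|f-f(n)\|_k .
\]
The norm $\|f-f(n)\|_k$ is controlled by the sum of $\|f'\|_{H^1(\Gamma_i)}$ over $i$ between $n$ and $k$. Summing the squares gives \eqref{slow}, uniformly for $(U,c)$ in a small complex neighbourhood.

\begin{lemma}\label{lip}
If $U$ is $K$-admissible and $|v(X)|\le K|X|$ on $\Gamma$, then $\|\nabla v\|_{L^\infty}\le C(K)$. Moreover, on $\{|z|\sim r\}$, the $C^{1/2}$ seminorm of $\nabla v$ on each side of the boundary is at most $C(K)r^{-1/2}$.
\end{lemma}

\begin{proof}
Every small circle about the origin meets $X(\Gamma)$. So \eqref{key} shows first that $s_r$ is bounded, and then that $|v(z)|\le C|z|$. Now rescale each annulus to unit size and use (F2).
\end{proof}

\section{Propagation under an external strain}\label{s:forced}

Let $\Phi^*_t$ be the flow of $u_*(t)$. Define $c(t)$, with $c(0)=0$, by $\Phi_t^*(e^{i\theta_j(0)})=e^{i\theta_j(0)+c_j(t)}$. Then $c$ is analytic, and $\theta_j(0)+\Im c_j(t)=\theta_j(t)$.

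\begin{proposition}\label{background}
There are a strain $b^0$ and an admissible solution $U^0$ of \eqref{cde} on $[0,T]$, with $b=b^0$, $\kappa=0$ and $U^0(0)=0$. The function $b^0$ is analytic in $t$, and so is $U^0-\chi c$ for the norm $\|\cdot\|_{\exp}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: local existence.} By \eqref{ustar} and \eqref{Ninf}, we have $\dot c_j=g_j\ov{\cN_\infty(c)_j+\tilde s}$, where $\tilde s=s+\frac1{4\pi}\sum\ve_kg_k\lambda_k$. Let $U=\chi c(t)+f$. Since $p_1=0$,
\begin{equation}\label{mbound}
\|m(U)\|_{H^1(\Gamma_n)}\le C\|f\|_n,\qquad n\ge1 .
\end{equation}
So $S(U)(\infty)$ exists when $\|f\|_{\exp}<\infty$, and we may set $b=\tilde s-S(U)(\infty)$. With this choice, \eqref{cde} is an analytic ODE for $f$ in the Banach space defined by $\|\cdot\|_{\exp}$.

It remains to bound a solution given on $[0,T')$, with $T'\le T$, uniformly up to $T'$. Let $w=v+\ov{bz}$, and let $\Phi_t$ be its flow. By Lemma \ref{lip}, $w$ is Lipschitz on compact subintervals of $[0,T')$.

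\medskip
\textbf{Step 2: the strain stays bounded.} Let $h=\one_{\Omega(t)}-\one_{\cC(t)}$. Suppose that, for some $\rho>0$ and $0<\alpha\le\frac12$,
\begin{equation}\label{thin}
h(\zeta)\ne0\quad\Longrightarrow\quad\operatorname{dist}(\zeta,\partial\cC(t))\le C_0|\zeta|(|\zeta|/\rho)^\alpha .
\end{equation}
On compact subintervals this holds with $\alpha=\frac12$ and some $\rho$. We claim that
\[
\ov{w(z)-u_*(z)}=\frac1{2\pi i}\int\frac{z^2h(\zeta)}{\zeta^2(z-\zeta)}\,dA .
\]
First we estimate the integral for $|z|\le C_0\rho$. Put $d=(|z|/\rho)^\alpha$. The regions $|\zeta|<|z|/2$, $|\zeta|\sim|z|$ and $|\zeta|>2|z|$ contribute at most $C|z|d/\alpha$, $C|z|d(1+|\log d|)$ and $C|z|d$, respectively.

The difference of the two sides of the claim is entire, vanishes at $0$, and is $O(|z|\log|z|)$ at infinity. So it is linear. It is $o(|z|)$ along the boundary arcs as $z\to0$, because $w(X)/X=\partial_tU$ and $u_*(X)/X$ have the same limit $\dot c$. This proves the claim. Thus \eqref{thin} implies
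\begin{equation}\label{diff}
|w(z)-u_*(z)|\le C|z|\,d\,(\alpha^{-1}+|\log d|),\qquad |z|\le C_0\rho,
\end{equation}
where $C$ depends only on $C_0$ and $N$.

Let $L\ge1$ bound the Lipschitz constants of $u_*$, $\Phi^*_t$ and $(\Phi^*_t)^{-1}$ on $[0,T]$. For a large constant $C_1$, put $\alpha(t)=\frac14e^{-C_1t}$, and let $\dot\rho=-C_1\rho/\alpha^2$ with $\rho(0)=1$. We claim that
\begin{equation}\label{barrier}
|\Phi_t(a)-\Phi^*_t(a)|<B(t,a):=\frac{|a|}{2L}\Big(\frac{|a|}{\rho}\Big)^{\alpha},\qquad 0<|a|\le\rho(t).
\end{equation}
On a compact subinterval the left side is $O(|a|^{4/3})$, by \eqref{diff} with exponent $\frac12$. So \eqref{barrier} holds for very small $|a|$, and if it fails there is a first time at which equality occurs for some $a\neq0$.

At that time $|a|/2L\le|\Phi_t(a)|\le2L|a|$ on $B_\rho$, and so $\Phi_t(B_\rho)\supset B_{\rho/2L}$. If $a\in B_\rho$ and $h(\Phi_t(a))\ne0$, then $\Phi_t(a)$ and $\Phi^*_t(a)$ lie on different sides of $\partial\cC(t)$. Hence \eqref{thin} holds with $C_0=C_0(L)$. By \eqref{diff},
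\[
|\partial_t(\Phi_t-\Phi_t^*)|\le CB\Big(\frac1\alpha+\alpha\log\frac\rho{|a|}\Big),\qquad\text{whereas}\qquad
\partial_tB=C_1B\Big(\frac1\alpha+\alpha\log\frac\rho{|a|}\Big).
\]
This is a contradiction if $C_1>C$, which proves \eqref{barrier}.

Now \eqref{diff} gives $|w(z)|\le C|z|$ for $|z|\le\rho(T)$ and $t<T'$. The field $v$ is bounded because area is conserved, so $b$ is bounded. Then $\sup_r|s_r|$ is bounded by \eqref{key}.

\medskip
\textbf{Step 3: the Lipschitz bound.} Let $\phi_0$ be a defining function for $\Omega_0$, smooth away from $0$ and homogeneous of degree one near $0$. We take its gradient to be compactly supported and nonzero on $\Gamma$. Put $Y=\nabla^\perp(\phi_0\circ\Phi_t^{-1})$, so that $(\partial_t+w\cdot\nabla)Y=(\nabla w)Y$, and let
\[
\|Y\|_\circ=\|Y\|_{L^\infty}+\big[\,|z|^{1/2}Y\big]_{C^{1/2}} .
\]
This norm is finite for $t<T'$. Indeed, Lemma \ref{lip} gives the required regularity of $\Phi_t$ on each side of the boundary, and $Y$ is continuous across the boundary because it is tangent to it.

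We use two estimates from \cite[Lemmas 3.4 and 3.5]{EJ}:
\begin{align*}
\|(\nabla v)Y\|_\circ&\le C(1+\|\nabla v\|_{L^\infty})\|Y\|_\circ,\\
\|\nabla v\|_{L^\infty}&\le C\Big(1+\sup_r|s_r|+\log\Big(1+\frac{\|Y\|_\circ}{\inf_{\partial\Omega(t)}|Y|}\Big)\Big).
\end{align*}
The first is proved there without symmetry. In the proof of the second, symmetry is used only to bound the contribution of $\{|\zeta-z|\ge10|z|\}$ to $\nabla v(z)$. That contribution is always at most $C(1+|s_{|z|}|)$, since $|(z-\zeta)^{-2}-\zeta^{-2}|\le C|z||\zeta|^{-3}$ in this region.

The first estimate and the equation for $Y$ give
\[
\log\big(\|Y\|_\circ/\textstyle\inf_{\partial\Omega(t)}|Y|\big)\le C+C\int_0^t(1+\|\nabla w\|_{L^\infty}).
\]
By the second estimate, Step 2 and Gronwall's inequality, $\|\nabla w\|_{L^\infty}$ and $\|Y\|_\circ$ are bounded on $[0,T')$. The arclength derivative of $X$ is $\pm Y(t,X)/|\nabla\phi_0|$. Thus $X$ is uniformly bi-Lipschitz, and $\sup_n\|U\|_{C^{1,1/2}(\Gamma_n)}$ is bounded.

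\medskip
\textbf{Step 4: continuation.} The function $\cN+\chi S+b=\ov{w(X)}/X$ is bounded. By Lemma \ref{short} and \eqref{S}, its $\ul$-norm is at most $C(1+\|U\|_\ul)$. So \eqref{cde} and Gronwall's inequality bound $\|U\|_\ul$, and $U$ is $K$-admissible for a fixed $K$.

Since $S+b=\tilde s-\int_\ell^\infty m(U)$, estimates \eqref{quasi} and \eqref{mbound} now give $\|\partial_tf\|_{\exp}\le C(1+\|f\|_{\exp})$. Hence the solution has an admissible limit at $T'$ and can be continued.
\end{proof}

\section{Correcting the strain from the small scales}\label{s:exact}

Fix $R_0$ so large that the solution of Proposition \ref{background} stays in $B_{R_0}$. Let $\mathcal O$ be the space of bounded holomorphic functions on $B_{2R_0}$.

\begin{proposition}\label{exact}
There are a finite-dimensional subspace $\Xi\subset H^1_t$ and a Lipschitz map
\[
H^1_t\times H^1_t\mathcal O\ni(\eta,\kappa)\longmapsto(W,\xi)\in H^1_t\cH\times\Xi,
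\]
defined near zero and vanishing at zero, with the following property. The function $U=U^0+W$ is admissible and solves \eqref{cde} on $[0,T]$ with $b=b^0+\xi+\eta$, and $\partial_tU$ is bounded.
\end{proposition}

Note that $W(0)$ is not prescribed: it is the control.

\subsection{The perturbation equations}

Write $g_j^*=e^{-2i\theta_j(t)}$. Define $E(t):\C\to\C^{2N}$ and $\Lambda(t):\C^{2N}\to\C$ by
\[
(E\sigma)_j=g_j^*\bar\sigma,\qquad\Lambda W=\frac i{2\pi}\sum_j\ve_jg^*_j\Im W_j .
\]
Since $\sum\ve_j=0$,
\begin{equation}\label{LE}
\Lambda E\sigma=\frac{p_2}{4\pi}\bar\sigma .
\end{equation}
From \eqref{S} we get $Dm(U^0)W=\Lambda W+\frac1{4\pi}\sum\ve_jg_j^*\partial_\ell W_j+r(W)$, where $\|r(W)\|_{H^1(\Gamma_n)}\le Ce^{-n/2}\|W\|_n$. Thus
\[
Dm(U^0)W=\Lambda W+\partial_\ell\cR W,\qquad \cR W:=\frac1{4\pi}\sum_j\ve_jg_j^*W_j-\int_\ell^\infty r(W).
\]

For $U=U^0+W$ we introduce the new unknown
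\[
\sigma=S(U)-S(U^0)+b-b^0-\cR W,\qquad\ell\ge0 .
\]
Let $\Theta(W)$ be the value of $\cR W-S(U)+S(U^0)$ at $\ell=0$. The definition of $\sigma$ is equivalent to the two relations
\begin{align}
b&=b^0+\sigma(t,0)+\Theta(W),\label{trace}\\
\partial_\ell\sigma-\Lambda W&=G,\label{L2}
\end{align}
where $G=m(U)-m(U^0)-Dm(U^0)W$.

Put $\tilde\sigma=\chi\sigma+(1-\chi)\sigma(t,0)$. Then \eqref{cde} reads $\partial_tW=\mathcal F(t,W,\kappa)+g(U)\ov{\tilde\sigma}$, where
\[
\mathcal F=g(U)\,\ov{\cN(U)+\chi S(U^0)+b^0+\chi\cR W+(1-\chi)\Theta(W)+X\kappa(X)}-\partial_tU^0 .
\]
By Section \ref{s:contour}, $\mathcal F$ is a smooth $\cH$-valued function of $(t,W,\kappa)$ for small $W\in\cH$, and $\mathcal F(t,0,0)=0$. Set $\cA=D_W\mathcal F(t,0,0)$ and $\cE\sigma=g(U^0)\ov{\tilde\sigma}$. We obtain
\begin{equation}\label{L1}
\partial_tW-\cA W-\cE\sigma=F,
\end{equation}
where $F=\mathcal F-\cA W+(g(U)-g(U^0))\ov{\tilde\sigma}$.

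We record two properties of the coefficients. First, there is a smooth family of linear maps $\cA_\infty(t)$ of $\C^{2N}$ such that
\begin{equation}\label{Aslow}
\|(\cA-\chi\cA_\infty)f\|_\cH+|D\Theta(0)f|\le C|f|_* .
\end{equation}
This follows from \eqref{slow}, the formula for $\cR$, and the exponential convergence of the remaining coefficients. By analyticity in $t$, the time derivatives of these operators obey the same bound. Second, $(\cE-\chi E)\sigma$ is a combination of $\bar\sigma$ and $\bar\sigma(t,0)$ whose coefficients are smooth in $t$ for the norm $\|\cdot\|_{\exp}$.

We solve \eqref{L2} and \eqref{L1} with $(W,\sigma)\in\mathcal X$ and $(F,G)\in\mathcal Y$, where
\begin{gather*}
\mathcal X=H^1_t\cH\times\Sigma,\qquad \mathcal Y=H^1_t\cH\times(L^1_\ell\cap H^1_\ell)H^1_t,\\
\|\sigma\|_\Sigma=\sup_{\ell\ge0}\|\sigma\|_{H^1_t}+\|\sigma\|_{L^2_\ell L^2_t}+\|\partial_\ell\sigma\|_{H^1_\ell H^1_t}.
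\end{gather*}
In the next two lemmas $F$ and $G$ are regarded as given.

\begin{lemma}\label{solve}
The linear system \eqref{L2}, \eqref{L1} has a bounded linear solution operator $\mathcal Y\to\mathcal X$.
\end{lemma}

\begin{lemma}\label{range}
Let $\tau(W,\sigma)=\sigma(\cdot,0)+D\Theta(0)W$. There is a bounded linear map $\mathcal P$ from $H^1_t$ to the solutions in $\mathcal X$ with $F=G=0$, such that $\tau\mathcal P$ is a Fredholm operator on $H^1_t$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{exact}]
Let $\Xi$ be a complement of the range of $\tau\mathcal P$. By the two lemmas, the linear system together with the condition $\tau(W,\sigma)-\xi=\eta'$ has a bounded solution operator $(F,G,\eta')\mapsto(W,\sigma,\xi)$.

We apply it to the nonlinear terms $F$ and $G$ above, and to $\eta'=\eta-\Theta(W)+D\Theta(0)W$. These are $C^1$ functions of $(W,\sigma,\eta,\kappa)$ with values in $\mathcal Y\times H^1_t$, for the following reasons.
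\begin{itemize}
\item Smooth maps act smoothly on $H^1$ functions of time.
\item Since $H^1_t$ is an algebra, $\tilde\sigma$ is a multiplier of $H^1_t\cH=H^2(\Gamma;H^1_t)$ with norm at most $C\|\sigma\|_\Sigma$.
\item $G$ is a sum of products, each of which has at least two factors in $H^1_\ell H^1_t$.
\end{itemize}
They vanish at zero, as do their derivatives in $(W,\sigma)$. The contraction principle gives a solution that is Lipschitz in $(\eta,\kappa)$. By \eqref{trace}, $b=b^0+\xi+\eta$. Finally, $\partial_tW=\mathcal F+g\ov{\tilde\sigma}$ is bounded.
\end{proof}

\subsection{Proofs of the linear statements}

This is where the hypothesis $p_2\ne0$ is used. After the change of time $dt\mapsto|p_2|\,dt/4\pi$, formula \eqref{LE} says that $\Lambda E$ is a reflection. Let $e_\pm(t)$ be a smooth orthonormal frame with $\Lambda Ee_\pm=\pm e_\pm$.

\begin{proof}[Proof of Lemma \ref{solve}]
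\textbf{Step 1: reduction to $G|_{t=0}=0$.} Let $\sigma^\flat(\ell)=-\int_\ell^\infty e^{\ell-\ell'}G(0,\ell')\,d\ell'$, which lies in $H^2$. Let $W^\flat$ be a bounded linear extension to $\Gamma$ of $E(\Lambda E)^{-1}\sigma^\flat$. Then $\partial_\ell\sigma^\flat-\Lambda W^\flat=G(0,\cdot)$, and the left side of \eqref{L1} for this pair lies in $H^1_t\cH$. We subtract this pair.

\medskip
\textbf{Step 2: two scalar problems.} Consider, for real functions with $G|_{t=0}=0$,
\begin{equation}\label{scalar}
\partial_tZ=\pm\sigma+f,\qquad\partial_\ell\sigma=Z+G,\qquad Z|_{t=0}=0 .
\end{equation}
For the lower sign we put $\sigma=\int_0^\ell(Z+G)$. For the upper sign we first take data with bounded support in $\ell$, and put $\sigma=-\int_\ell^\infty(Z+G)$. In both cases \eqref{scalar} is a linear ODE in $L^2$ of a bounded interval, and $\sigma|_{t=0}=0$.

Let a dot denote $\partial_t$. Then
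\[
\tfrac12\partial_t\dot Z^2\mp\tfrac12\partial_\ell\dot\sigma^2=\dot f\dot Z\mp\dot G\dot\sigma .
\]
For the rest of this proof, all time integrals carry the weight $e^{-2\mu t}$ with $\mu\ge1$, and constants do not depend on $\mu$. We integrate over $(0,\ell)$ for the lower sign, and over $(\ell,\infty)$ for the upper sign. In both cases the boundary term is nonnegative, and we obtain
\[
\mu\|\dot Z\|^2_{L^2L^2}+\sup_\ell\|\dot\sigma\|_{L^2_t}^2\le C\big(\|f(0)\|_{L^2}^2+\mu^{-1}\|\dot f\|^2_{L^2L^2}+\|\dot G\|_{L^1_\ell L^2_t}^2\big).
\]
The remaining parts of $\|\sigma\|_\Sigma$ are controlled by the identities $\sigma=\pm(\dot Z-f)$, $\partial_\ell\sigma=Z+G$ and $\partial_\ell\dot Z=\pm(Z+G)+\partial_\ell f$. So $(f,G)\mapsto\sigma$ is bounded from $H^1_tH^2_\ell\times(L^1_\ell\cap H^1_\ell)H^1_t$ to $\Sigma$, and the condition on the support is removed by density.

Integration from $t=0$ has norm at most $1/\mu$ on the weighted $L^2_t$. Hence we also have
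\begin{equation}\label{gain}
\|\sigma\|_\Sigma\le C\mu^{-1/2}\|f\|_{H^1_tH^2_\ell}\qquad\text{if }G=0\text{ and }f(0)=0 .
\end{equation}

\medskip
\textbf{Step 3: the full system.} Given $\sigma\in\Sigma$ with $\sigma|_{t=0}=0$, solve the ODE \eqref{L1} in $\cH$ with $W(0)=0$. For large $\mu$,
\[
\|W\|_{H^1_t\cH}\le C(\|\sigma\|_\Sigma+\|F\|_{H^1_t\cH}).
\]
On the ends, write $\Lambda W=\sum Z_\pm e_\pm$ and $\sigma=\sum\sigma_\pm e_\pm$. Then
\[
f_\pm:=\partial_tZ_\pm\mp\sigma_\pm=\dot e_\pm\cdot\Lambda W+e_\pm\cdot\big(\dot\Lambda W+\Lambda(\cA W+(\cE-E)\sigma+F)\big).
\]
This depends affinely on $\sigma$. Its linear part vanishes at $t=0$ and is bounded from $\Sigma$ to $H^1_tH^2_\ell$.

Solve \eqref{scalar} with the data $(f_\pm,e_\pm\cdot G)$ to obtain a new $\sigma$. By \eqref{gain}, this map is a contraction when $\mu$ is large. At its fixed point, the solution $Z$ of \eqref{scalar} has the same initial value and the same time derivative as $Z_\pm$. So the two agree, and \eqref{L2} holds.
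\end{proof}

\begin{proof}[Proof of Lemma \ref{range}]
Fix a sign and a large number $n$. Let $\beta\in H^1(\R)$ be real, with norm one and with $\hat\beta$ supported in $\{|\nu|\ge n\}$. For $k\ge0$ define the real functions
\[
y_k(t,\ell)=\frac1{2\pi}\int(i\nu)^{-k}e^{i\nu t\pm\ell/(i\nu)}\hat\beta(\nu)\,d\nu .
\]
They satisfy $\partial_ty_{k+1}=y_k$, $\partial_\ell y_k=\pm y_{k+1}$ and $y_0(t,0)=\beta(t)$. We use Plancherel's theorem in $t$, and also in $\ell$ after the substitution $\nu\mapsto1/\nu$. This gives
\begin{equation}\label{yk}
\sup_\ell\|y_k\|_{H^1_t}+n\sup_\ell\|y_k\|_{L^2_t}+\sup_t\|y_k\|_{L^2_\ell}\le Cn^{-k},\qquad\text{so}\qquad\sup_t|y_k|_*\le Cn^{-k-1/2}.
\end{equation}

We look for an approximate solution of the form
\[
\sigma=\alpha_0y_0+\alpha_1y_1,\qquad\widetilde W=w_1y_1+w_2y_2,
\]
with coefficients depending only on $t$. Take
\[
\alpha_0=\rho_\pm(t)e_\pm,\qquad w_1=E\alpha_0,\qquad w_2=E\alpha_1+\cA_\infty w_1-\dot w_1 .
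\]
Then $\partial_t\widetilde W-\cA_\infty\widetilde W-E\sigma=(\dot w_2-\cA_\infty w_2)y_2$. Moreover, $\partial_\ell\sigma=\Lambda\widetilde W$ holds exactly, provided that
\[
(\pm1-\Lambda E)\alpha_1=\Lambda(\cA_\infty w_1-\dot w_1).
\]
This can be solved for $\alpha_1$ if the $e_\pm$ component of the right side vanishes, that is, if
\[
\pm\dot\rho_\pm=\rho_\pm\;e_\pm\cdot\Lambda\big(\cA_\infty Ee_\pm-\partial_t(Ee_\pm)\big).
\]
We take the solution with $\rho_\pm(0)=1$, which never vanishes.

Now let
\[
W=\chi\widetilde W+W',\qquad W'=\int_0^t(\cE-\chi E)\sigma\,dt' .
\]
By \eqref{yk}, the pair $(W,\sigma)$ is bounded in $\mathcal X$ uniformly in $n$, and
\[
\|W'\|_{H^1_tH^2(\Gamma_k)}\le Cn^{-1}e^{-k/2},\qquad|\chi\widetilde W|_*+|\chi\partial_t\widetilde W|_*\le Cn^{-1/2}.
\]
The pair solves \eqref{L1} and \eqref{L2} with
\[
F=\chi(\dot w_2-\cA_\infty w_2)y_2-\big(\cA(\chi\widetilde W)-\chi\cA_\infty\widetilde W\big)-\cA W',\qquad G=(1-\chi)\Lambda\widetilde W-\Lambda W' .
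\]
By \eqref{Aslow} and \eqref{yk}, $\|(F,G)\|_{\mathcal Y}\le Cn^{-1/2}$. We remove this error using Lemma \ref{solve}. The result is an exact solution with $F=G=0$, depending linearly on $\beta$, for which
\[
\|\tau(W,\sigma)-\beta\rho_\pm e_\pm\|_{H^1_t}\le Cn^{-1/2}.
\]

Finally, write an arbitrary element of $H^1_t$ as $\sum\beta_\pm\rho_\pm e_\pm$, and extend $\beta_\pm$ to $\R$ by a fixed bounded operator. Define $\mathcal P$ by applying the construction to the parts of $\beta_\pm$ with $|\nu|\ge n$. Taking the parts with $|\nu|<n$ and restricting them to $(0,T)$ is a compact operation. So $\tau\mathcal P$ is the sum of the identity, a compact operator, and an operator of norm $O(n^{-1/2})$. It is Fredholm for large $n$.
\end{proof}

\section{Producing a strain with distant discs}\label{s:far}

Suppose that a bounded, compactly supported function $f$ is constant near the origin. Let it be transported by a divergence-free log-Lipschitz field $w$ with $w(t,0)=0$. Then $f(t)$ stays constant near the origin, so $s_r(t)$ does not depend on $r$ when $r$ is small. We call this function of time \emph{the strain of $f$}.

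If $\varphi$ is $i/(2\pi\zeta^2)$ times a suitable radial cutoff, then the strain is $\int f\varphi$, and its time derivative is $\int f\,w\cdot\nabla\varphi$. Therefore, in the situation of (F1), strains converge in $C^1[0,T]$, provided that the data are constant on a fixed neighbourhood of the origin.

\begin{proposition}\label{far}
Let $K$ be a compact metric space, let $\xi\mapsto\beta_\xi$ be continuous from $K$ to $H^1_t$, and let $\delta>0$. There are finite unions $D_\xi$ of discs with disjoint closures, contained in a fixed annulus about the origin, with the following properties. The map $\xi\mapsto\one_{D_\xi}$ is continuous in $L^1$. Under the Euler flow, the strain of $\one_{D_\xi}$ is within $\delta$ of $\beta_\xi$ in $H^1_t$.
\end{proposition}

We work first inside a region of constant vorticity $\gamma=3/8$, where perturbations of both signs are available. For $\beta\in H^1_t$, put $A_\beta z=i\gamma z/2+\ov{\beta z}$, and let $M_t\in SL_2(\R)$ be its flow.

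A \emph{cluster} is a function $f$ that equals $\lambda$ on two discs centred at $\pm z_+$, equals $-\lambda$ on two discs centred at $\pm z_-$, and vanishes elsewhere. The four discs have the same radius and disjoint closures, and $|\lambda|\le3/8$. Let $f(t)$ solve \eqref{forced} with $w^e=A_\beta$. It remains even, with integral zero. For $|y|=1$ put
\[
V_{f,y}(\beta)=\frac{3i}{2\pi(M_ty)^4}\int f(t,\zeta)\,\zeta^2\,dA .
\]
By (F1), $V_{f,y}$ is a continuous map of $H^1_t$ into itself.

\begin{lemma}\label{dense}
For every $\beta\in H^1_t$, the finite combinations of the $V_{f,y}(\beta)$ with nonnegative coefficients are dense in $H^1_t$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{far}]
By a \emph{family} we mean an $L^1$-continuous map $\xi\mapsto\omega_\xi$, whose values are supported in a fixed disc and equal a fixed constant on a fixed neighbourhood of $0$. Consider the families with $0\le\omega_\xi\le\frac34$ for which this constant is $\gamma'$. Let $\cS_{\gamma'}$ be the closure in $C(K;H^1_t)$ of the set of their strains under the Euler flow.

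\medskip
\textbf{Step 1: nesting.} Let $f_\xi$ be a family with $|f_\xi|\le\frac38$ and with constant $\gamma'-\gamma$. Let $\beta_f$ be its strain under \eqref{forced} with $w^e=A_\beta$. We claim that
\begin{equation}\label{nest}
\beta\in\cS_\gamma\quad\Longrightarrow\quad\beta+\beta_f\in\cS_{\gamma'} .
\end{equation}
By continuity, we may assume that $\beta$ is the strain of a family $\omega_\xi$. Consider the Euler solution with data $\omega_\xi+f_\xi(\cdot/\epsilon)$, and follow the two summands separately.

As $\epsilon\to0$, the first summand converges to the solution with data $\omega_\xi$, and it equals $\gamma$ on a fixed disc. Its relative velocity, rescaled by $\epsilon$, converges to $A_\beta$. Hence the second summand, rescaled, converges to the solution that defines $\beta_f$. Strains are invariant under dilations, and the convergence is uniform on the compact set $K$. This proves \eqref{nest}.

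\medskip
\textbf{Step 2: $\cS_\gamma$ is the whole space.} Let $f$ be a cluster, and apply \eqref{nest} to $f((z-y)/\epsilon)$. Since $A_\beta$ is linear, the solution with these data is $f(t,(z-Y(t))/\epsilon)$ for some $Y(t)$. The moments of $f(t)$ of orders $0$ and $1$ vanish, so $Y=M_ty+O(\epsilon^4)$ in $C^1$. Expanding $(Y+\epsilon\zeta)^{-2}$, we find that the strain is
\[
\epsilon^4V_{f,y}(\beta)+o(\epsilon^4)
\]
in $H^1_t$, uniformly for $\beta$ in compact sets.

Let $\beta\in\cS_\gamma$, and let $\Delta\in C(K;H^1_t)$ be nonzero. By Lemma \ref{dense} and a partition of unity, there are finitely many $V_i=V_{f_i,y_i}$ and continuous functions $\phi_i>0$ on $K$ such that $\|\sum\phi_iV_i(\beta)-\Delta\|<\|\Delta\|/4$. We insert the corresponding clusters one after another, with $\epsilon_i=(h\phi_i(\xi))^{1/4}$. For all small $h>0$ this produces $\beta'\in\cS_\gamma$ with
\begin{equation}\label{move}
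\|\beta'-\beta-h\Delta\|\le h\|\Delta\|/4 .
\end{equation}

The set $\cS_\gamma$ is closed and nonempty. Suppose that it omits some $\beta^\sharp$. Ekeland's principle \cite{Ek} gives $\beta\in\cS_\gamma$ such that
\[
\|\beta'-\beta^\sharp\|\ge\|\beta-\beta^\sharp\|-\tfrac14\|\beta'-\beta\|\qquad\text{for all }\beta'\in\cS_\gamma .
\]
Taking $\Delta=\beta^\sharp-\beta$ in \eqref{move}, we get $1-\frac34h\ge1-\frac5{16}h$, which is false.

\medskip
\textbf{Step 3: $\cS_0$ is the whole space.} Given $\beta'\in C(K;H^1_t)$, let $E_t$ be the image of $B_1$ under the flow of $\ov{\beta'z}$. Inside this ellipse, the velocity induced by $-\gamma\one_{E_t}$ is linear. It has the form $-i\gamma z/2+\ov{\beta''z}$, with $\beta''\in C(K;H^1_t)$. Hence $-\gamma\one_{E_t}$ solves \eqref{forced} with $w^e=A_{\beta'-\beta''}$, and its strain is $\beta''$. By \eqref{nest} and Step 2, $\beta'\in\cS_0$.

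\medskip
\textbf{Step 4: discs.} By Step 3 there is a family $0\le\omega_\xi\le\frac34$, vanishing near $0$, whose strain is within $\delta/2$ of $\beta_\xi$. On each square of a fine grid, replace $\omega_\xi$ by the characteristic function of the concentric disc with the same mass. These discs have disjoint closures because $3/4<\pi/4$. As the mesh tends to zero, the new data converge weak-$*$ to $\omega_\xi$, uniformly in $\xi$. So their strains converge as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dense}]
If the lemma fails, there is a nonzero continuous real functional on $H^1_t$ that is nonnegative on every $V_{f,y}(\beta)$. We can write $M_ty=a_1y+a_2\bar y$ with $|a_1|>|a_2|$, so $(M_ty)^{-4}$ has mean zero over $|y|=1$. Hence the functional vanishes on every $V_{f,y}(\beta)$. Fixing $y$, we obtain a nonzero functional $\mu$ that annihilates $\int f(t)\zeta^2$ for every cluster $f$. We shall show that $\mu=0$.

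\medskip
\textbf{Step 1: passage to point vortices.} The four contours of a cluster solve an ODE in $H^2$ whose right side is analytic in the contours and in $\lambda$ (see the Appendix). By (F2), the solution exists on $[0,T]$ for every real $\lambda$. So $\mu(\int f\zeta^2)$ is real-analytic in $\lambda\in\R$, and therefore it vanishes for all $\lambda$.

Now shrink the discs, keeping the circulations equal to $\pm2\pi$. By symmetrization, the self-induced part of $\partial_t\int f\zeta^2$ is
\begin{equation}\label{self}
\frac i{2\pi}\iint\frac{\zeta-\zeta'}{\ov{\zeta-\zeta'}}\,f(\zeta)f(\zeta')\,dA\,dA,
\end{equation}
which stays bounded. By (F3), $\int f\zeta^2$ therefore converges weakly in $H^1_t$ to $4\pi P$, where $P=z_+^2-z_-^2$ and $\pm z_\pm(t)$ are point vortices moving in the field $A_\beta$. So $\mu(P)=0$ for every such motion without collisions on $[0,T]$.

Put $d=z_+-z_-$ and $h=z_++z_-$. The point vortex equations are
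\begin{equation}\label{pv}
\dot d=A_\beta d+2i\,\ov{\Big(\frac{d^2}{h(h^2-d^2)}\Big)},\qquad
\dot h=A_\beta h+2i\,\ov{\Big(\frac{h^2}{d(d^2-h^2)}\Big)} .
\end{equation}
With $I=|z_+|^2-|z_-|^2$, they imply
\begin{equation}\label{PI}
\dot P=i\gamma P+2\bar\beta I+F,\qquad\dot I=2\Re(\beta P),
\end{equation}
where $F=i\big(z_+/\bar z_++z_-/\bar z_--2d/\bar d-2h/\bar h\big)$.

Regard \eqref{PI} as a linear system with an arbitrary forcing $F\in L^2(0,T)$. If we dilate the initial positions by a factor tending to infinity, the interaction disappears. So $\mu$ annihilates $(M_tz_+(0))^2-(M_tz_-(0))^2$, and by linearity it annihilates $P$ for every solution with $F=0$. Hence there is $\psi\in L^2(0,T)$ such that
\[
\mu(P)=\int_0^T\Re(\psi F)\,dt
\]
for all solutions of \eqref{PI}. Every $P\in H^1_t$ arises from some $F$, so it suffices to prove that $\psi=0$.

\medskip
\textbf{Step 2: a collision at a prescribed time.} Without the terms $A_\beta$, the system \eqref{pv} has solutions $h=xe^{i\alpha}$, $d=iye^{i\alpha}$ with
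\[
x^{-2}+y^{-2}=1,\qquad\dot x=\frac{2x^2}{y(x^2+y^2)} .
\]
As $t$ runs over $\R$, the point $(x,y)$ moves from $(1,\infty)$ to $(\infty,1)$. Fix $t_0\in[0,T]$, and solve \eqref{pv} with $(h,d)(t_0)=\epsilon\sqrt2\,e^{i\alpha}(1,i)$. For each fixed $k$, the rescaled solution converges to the free one on $|t-t_0|\le k\epsilon^2$ as $\epsilon\to0$.

Let $J=\Im(\bar hd)$. Since $A_\beta$ is trace-free,
\[
\dot J=2\Re\frac{h^2+d^2}{h^2-d^2}.
\]
At time $t_0+k\epsilon^2$ we have $J\ge c_k\epsilon^2$, where $c_k\to\infty$ as $k\to\infty$. After that time, as long as $|d|\le|h|/2$ and $|d|$ is comparable to $\epsilon$, we have
\[
\dot J\ge1,\qquad\frac{|d|}{|h|}\le\frac{C\epsilon^2}J,\qquad
\int|\dot d-A_\beta d|\,dt\le C\int\frac{\epsilon^5}{J^3}\,dt\le\frac{C\epsilon}{c_k^2}.
\]
For large $k$ these bounds preserve the two assumptions up to time $T$, and no collision of vortices occurs.

Let $\epsilon\to0$ and then $k\to\infty$. For $t>t_0$ we get $d/h\to0$ and $d/\epsilon\to M_tM_{t_0}^{-1}(ie^{i\alpha})$. Exchanging the roles of $d$ and $h$, for $t<t_0$ we get $h/d\to0$ and $h/\epsilon\to M_tM_{t_0}^{-1}e^{i\alpha}$.

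Put $G_\phi(t)=M_te^{i\phi}/\ov{M_te^{i\phi}}$. Let $\phi'=\phi'(t_0,\phi)$ be the $C^1$ function, defined modulo $\pi$, for which $M_{t_0}e^{i\phi'}\perp M_{t_0}e^{i\phi}$. Given $\phi$, choose $e^{i\alpha}$ parallel to $M_{t_0}e^{i\phi}$. Then $F$ converges boundedly to $-2iG_\phi$ on $(0,t_0)$, and to $-2iG_{\phi'}$ on $(t_0,T)$.

\medskip
\textbf{Step 3: conclusion.} Let $H(t,\phi)=\int_0^t\Re(i\psi G_\phi)\,dt'$. By Step 2,
\[
H(t_0,\phi)+H(T,\phi')-H(t_0,\phi')=0\qquad\text{for all }t_0\text{ and }\phi .
\]
Taking $t_0=0$ gives $H(T,\cdot)=0$. Now differentiate at a Lebesgue point $t_0$ of $\psi$. Since $G_{\phi'}(t_0)=-G_\phi(t_0)$, we obtain
\[
2\Re\big(i\psi(t_0)G_\phi(t_0)\big)=\partial_\phi H(t_0,\phi')\,\partial_{t_0}\phi' .
\]
As $\phi$ varies, $G_\phi(t_0)$ covers the unit circle. Therefore $|\psi(t_0)|\le C\int_0^{t_0}|\psi|$ for almost every $t_0$, and $\psi=0$ by Gronwall's inequality.
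\end{proof}

\section{Proof of the propagation theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Omega_0\subset B_{r_0}$. Consider solutions of \eqref{forced} that start from a patch in $B_{2r_0}$, with $|w^e|\le(\|b^0\|_{L^\infty}+1)|z|$. By Gronwall's inequality, all of them stay in a fixed disc on $[0,T]$. Choose $R_0$ larger than its radius.

For small $\delta_1>0$, let $\mathcal B$ be the set of $(\eta,\kappa)\in H^1_t\times H^1_t\mathcal O$ with both norms at most $\delta_1$. For $(\eta,\kappa)\in\mathcal B$, Proposition \ref{exact} gives $W$ and $\xi$. Here $\xi$ lies in the compact ball $K=\{\xi\in\Xi:\|\xi\|\le C\delta_1\}$. The initial patch of $U^0+W$ is $\Psi(\Omega_0)$, where $\Psi(0)=0$ and $\operatorname{Lip}(\Psi-\mathrm{id})\le C\delta_1$. By Proposition \ref{far}, we choose $D_\xi$, for $\xi\in K$, with strain within $\delta_1/2$ of $b^0+\xi$.

For large $R$, consider the solution of the unforced equation \eqref{euler} that starts from
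\[
\Psi(\Omega_0)\cup RD_\xi .
\]
We view it in the frame of the particle that starts at the origin. On $B_{2R_0}$, the relative velocity $w^e$ induced by the evolved discs has the form
\[
\ov{w^e}=\beta_R(t)z+z^2\kappa_R(t,z).
\]
After dilation by $1/R$, the initial data converge in $L^1$ to $\one_{D_\xi}$. So as $R\to\infty$, $\beta_R$ converges in $C^1$ to the strain of $\one_{D_\xi}$. The same formulas, with the kernel $1/(2\pi i\zeta^2(z-\zeta))$ in place of $\varphi$, show that $\kappa_R=O(1/R)$ in $C^1([0,T];\mathcal O)$. Both statements are uniform on $\mathcal B$. Hence, for a fixed large $R$,
\[
(\eta,\kappa)\longmapsto(\beta_R-b^0-\xi,\ \kappa_R)
\]
maps $\mathcal B$ into itself.

This map factors continuously through $(\one_{\Psi(\Omega_0)},\xi)$, which ranges in a compact subset of $L^1\times K$ by the Arzel\`a--Ascoli theorem. So it has a fixed point, by Schauder's theorem.

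At the fixed point, $\beta_R=b^0+\xi+\eta$ and $\kappa_R=\kappa$. Consider the part of the Euler solution that comes from $\Psi(\Omega_0)$, and the patch described by $U=U^0+W$. Both stay in $B_{R_0}$, and both solve \eqref{forced} with the same $w^e$ and the same data. By (F1) they coincide.

Since $\partial_tU$ is bounded, Lemma \ref{lip} shows that this part has Lipschitz velocity. The discs remain $C^{1,1/2}$ by (F2), and (i) follows. The boundary arcs are $r\mapsto X(t,re^{i\theta_j(0)})$, and
\[
\partial_rX=e^{i\theta_j(0)+U_j}(1-\partial_\ell U_j).
\]
Since $U-\chi c\in C([0,T];\cH)$, the right side tends to $e^{\Re c_j(t)}e^{i\theta_j(t)}$ as $r\to0$, uniformly in $t$. Together with the embedding $H^2\subset C^{1,1/2}$, this gives (ii) and (iii).
\end{proof}

\section{Junctions that cannot propagate}\label{s:ill}

\begin{proof}[Proof of Theorem \ref{B}]
We work in the frame of $x(t)$, and put $\omega^r(t,z)=\omega(t,rz)$. By \eqref{carry}, $\omega^r\to\one_{\cC(t)}$ in $L^1_{\rm loc}$, uniformly in $t$. By \eqref{key}, $\omega^r$ is transported by $\ov{s_rz}+w^r$, where the fields $w^r$ are locally log-Lipschitz, uniformly in $r$. They converge locally uniformly in $(t,z)$ to the field $w^0$ obtained by inserting $\one_{\cC(t)}$ and $r=1$ in the right side of \eqref{key}.

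\medskip
\textbf{Step 1: the dichotomy.} Let $L=\log(1/r)$. Summing \eqref{carry} over dyadic annuli gives $s_r(t)=-p_1(t)L/4\pi+o(L)$, uniformly in $t$. Fix $t_0$, and rescale time by $t=t_0+t'/L$. In the limit $r\to0$, the transport equation becomes
\[
\ov{p_1(t_0)z}\cdot\nabla\one_{\cC(t_0)}=0 .
\]
So $\Im(p_1e^{2i\theta_j})=0$ for all $j$. If $p_1(t_0)\ne0$, this means that $\cC(t_0)$ is right-angled.

On a component of the open set $\{p_1\ne0\}$, the opening angles are therefore constant, and so is $|p_1|$. Hence this set is either empty or all of $[0,T]$.

\medskip
\textbf{Step 2: removing the strain.} Assume now that $p_1\equiv0$, and that $\cC(t_0)$ has rays on at least three lines. By Liouville's theorem, $w^0(t)$ has the form \eqref{ustar} for some continuous $s(t)$.

Let $M^r_t\in SL_2(\R)$ be the flow of $\ov{s_rz}$, and let $\Phi^r_t$ be the full flow, both starting at time $t_0$. Then $\Psi^r_t=(M^r_t)^{-1}\Phi^r_t$ is the flow of $(M^r)^{-1}w^r(M^r\cdot)$. As long as $\|M^r\|\le2$, the following statements hold.
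\begin{itemize}
\item The maps $\Psi^r$ and their inverses are locally equicontinuous, and they are within $C|t-t_0|$ of the identity on $B_2$.
\item The sets $\Psi_t^r\cC(t_0)$ and $(M_t^r)^{-1}\cC(t)$ differ locally by a set of measure $o(1)$.
\item The rays of $(M_t^r)^{-1}\cC(t)$ are uniformly separated and continuous in $t$.
\end{itemize}
So for small $r$ and $|t-t_0|$, the matrix $M^r_t$ almost fixes each ray of $\cC(t_0)$. An element of $SL_2(\R)$ is determined by its action on rays in three distinct lines. Hence $M^r_t$ is close to the identity, and $\|M^r\|<2$ on a neighbourhood of $t_0$ that does not depend on $r$.

Along a subsequence, $\Psi^r\to\Psi$ locally uniformly. The same three statements then show that $M^r$ converges uniformly to a continuous $M$. Thus $\Psi$ is the flow of $M^{-1}w^0(M\cdot)$, a field that is homogeneous of degree one and continuous in $t$. We conclude that
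\begin{equation}\label{factor}
\cC(t)=M_t\,\cC(\phi(t)),\qquad M_{t_0}=\mathrm{Id},\qquad\phi\in C^1,\qquad\dot\phi_j(t_0)=q_j-\Im(se^{2i\theta_j})
\end{equation}
for some $s\in\C$.

\medskip
\textbf{Step 3: the equation for the angles.} Let $p_2(t_0)\ne0$. Then $N\ge2$, so Step 2 applies by Remark \ref{generic}. Write $M_t$ as a rotation times a positive symmetric matrix $H_t$. Then $p_1(H_t\cC(\phi(t)))=0$.

By \eqref{p1dot}, the derivative of $p_1$ with respect to $H$, in the direction of the strain $s$, is $-\bar sp_2$. This is invertible, so $H_t$ is $C^1$ near $t_0$ by the implicit function theorem. Up to a common rotation, the rays therefore move at time $t_0$ with the velocities $q_j-\Im(se^{2i\theta_j})$ for some $s$. Since $p_1\equiv0$, formula \eqref{p1dot} forces $\bar s=-2iQ/p_2$.

\medskip
\textbf{Step 4: the degenerate example.} Suppose that $\theta(0)=(0,\frac\pi4,\frac\pi2,\pi,\frac{5\pi}4,\frac{3\pi}2)$. By Step 1, $p_1\equiv0$, so \eqref{factor} holds with $t_0=0$. Opposite rays carry opposite signs $\ve_j$. Hence $p_2(0)=0$, and $p_1(M\cC(0))=0$ for every $M\in SL_2(\R)$. Therefore
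\[
0=p_1\big(M_t\cC(\phi(t))\big)-p_1\big(M_t\cC(\phi(0))\big)=-2iQt+o(t).
\]
But here $q=(0,\frac12,\frac12,\frac12,\frac12,0)$ and $g=(1,-i,-1,1,-i,-1)$, so $Q=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The first statement follows from Theorems \ref{A} and \ref{B}. For $N=2$, balance means that $g_1+g_3=g_2+g_4$. If this sum were nonzero, then $\{g_1,g_3\}=\{g_2,g_4\}$. Two of the four consecutive angles would then equal $\pi$, which is impossible. So balance is equivalent to $g_3=-g_1$ and $g_4=-g_2$, which is the stated condition. In that case $p_2=2(g_2^2-g_1^2)$, and this is nonzero because the cone is not right-angled.
\end{proof}

\appendix
\section{Estimates for the contour integral}

\begin{proof}[Proof of Lemma \ref{short}]
\textbf{The singular part.} Let $X\in H^2(J)$ be bi-Lipschitz on a bounded interval $J$, and let $J'$ be a compact subinterval of its interior. For $x\in J'$ put
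\[
T_Xg(x)=\int_J\frac{g(y)-g(x)}{X(y)-X(x)}X'(y)\,dy .
\]
We have $X'(y)/(X(y)-X(x))=(y-x)^{-1}+O(|x-y|^{-1/2})$. By comparison with the Hilbert transform, $T_X$ is bounded from $L^2(J)$ to $L^2(J')$. It is also bounded from $C^{1/2}$ to $L^\infty$. Both norms depend only on the bi-Lipschitz constant and the $C^{1,1/2}$ norm of $X$.

An integration by parts gives
\[
(T_Xg)'(x)=X'(x)\,T_X(g'/X')(x)-X'(x)\Big[\frac{g(y)-g(x)}{X(y)-X(x)}\Big]_{y\in\partial J}.
\]
Using this identity twice, we obtain
\begin{equation}\label{tame}
\|T_Xg\|_{H^2(J')}\le C(1+\|X\|_{H^2}+\|g\|_{H^2}).
\end{equation}
Here $C$ depends only on the bi-Lipschitz constant of $X$ and the $C^{1,1/2}$ norms of $X$ and $g$.

For each $x$, the value $T_Xg(x)$ is holomorphic in $(X,g)\in H^2\times H^2$. Being locally bounded, $T_Xg$ is therefore holomorphic as a map into $H^2(J')$. Taking $g=\bar X$, we also see that the contour equation for disjoint closed curves is an analytic ODE in $H^2$, as used in Lemma \ref{dense}.

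\medskip
\textbf{Summation over scales.} Let $a\in\Gamma_n$ with $n\ge2$. We split the integral in \eqref{N} into the contributions of the sets $\Gamma_k$.

If $k\ge n+2$, the bracket times $|dX|$ is $O(e^{n-k})\,d\ell'$. If $k\le n-2$, the bracket equals
\[
\frac{X(a)}{X(a')(X(a')-X(a))},
\]
and the corresponding bound is $O(e^{k-n})$. Two derivatives in $\ell$ preserve these bounds, and the result is affine in $\partial_\ell^2U(a)$. So for $|k-n|\ge2$, the contribution of $\Gamma_k$ has $\|\cdot\|_n$ norm at most $Ce^{-|n-k|}(1+\|U\|_n)$. It depends only on the restriction of $U$ to $\Gamma_n\cup\Gamma_k$.

The remaining terms depend only on the restriction of $U$ to $\Gamma_{n-1}\cup\Gamma_n\cup\Gamma_{n+1}$. After $X$ is multiplied by $e^n$, they consist of:
\begin{itemize}
\item the singular part, which is bounded by \eqref{tame};
\item integrals with nonsingular kernels;
\item the indefinite integrals of $(g(a')-g(a))(\partial_\ell U-1)$;
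\item the last term of \eqref{N}.
\end{itemize}
Each is at most $C(1+\|U\|_\ul)$ in $H^2(\Gamma_n)$. The cases $n=0,1$ are treated in the same way, using \eqref{split} and finitely many intervals. This proves the last assertion of the lemma.

The bi-Lipschitz bounds survive perturbations of $U$ of size $3\rho$ on the sets involved, for some $\rho=\rho(K)$. The variable $\bar U$ enters only through $g=(\bar a/a)e^{\bar U-U}$. Hence each contribution is holomorphic in its own local variables on a ball of radius $3\rho$, and it is bounded there by $Ce^{-|n-k|}$. This gives the holomorphy and boundedness of $\cN$, and likewise of $\cN_\infty$.

Finally, we compare the contributions for $U$ and for $c$. When their local distance is at most $\rho$ we use Cauchy's estimate, and otherwise we use the uniform bound. In both cases the difference is at most $Ce^{-|n-k|}$ times the local distance. The region $\{|a'|\ge e^{-1}\}$, in which $\Gamma$ differs from the infinite rays, contributes $O(e^{-n})$ to each of the two integrals. Summing over $k$ gives \eqref{quasi}.
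\end{proof}

\end{document}
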